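\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\begin{center}
\large \bf Unirational Fano complete intersections of every type
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}
{\small We prove that for arbitrary degrees $d_1,\dots,d_k\geqslant 2$ with
sum $D\geqslant 3$ and every $N\geqslant 2D-3$ the space ${\mathbb P}^N$
contains a non-singular unirational complete intersection of type
$(d_1,\dots,d_k)$. No such variety exists for $N<D$, so the bound is optimal
up to a factor of 2. For $k\geqslant 2$ we also construct such varieties in
every Fano index $\geqslant d_1+\dots+d_{k-1}+k$, however large the top degree
$d_k$ is. The varieties and their parametrizations are defined over
${\mathbb Q}$.

Bibliography: 13 items.}
\end{quote}

\section*{Introduction}

{\bf 0.1. The problem and the main result.} Fix integers
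$$
2\leqslant d_1\leqslant\dots\leqslant d_k
$$
and put $\underline d=(d_1,\dots,d_k)$ and $D=d_1+\dots+d_k$. We assume that
$D\geqslant 3$. A non-singular complex complete intersection
$X\subset{\mathbb P}^N$ of type $\underline d$ and positive dimension has the
canonical class
$$
K_X=-\iota H,\qquad \iota=N+1-D,
$$
where $H$ is the hyperplane class. We call $\iota$ the {\it index}. For $N<D$
the geometric genus of $X$ is positive, and $X$ is not unirational. For
$N\geqslant D$ it is a Fano variety. Whether all these Fano varieties are
unirational is a classical open question. We study its existence form.

{\bf Problem.} For which $\underline d$ and $N$ is there a non-singular
unirational complete intersection of type $\underline d$ in ${\mathbb P}^N$?

The general unirationality theorems, recalled in Subsection 0.5, provide such
varieties when $N$ is at least doubly exponential in the top degree. We show
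that the true threshold is linear in $D$.

A variety $X$ over ${\mathbb Q}$ is {\it unirational over} ${\mathbb Q}$ if it
is dominated by a projective space through a rational map with rational
coefficients. In that case $X({\mathbb Q})$ is Zariski dense in $X$.

{\bf Theorem 0.1.} {\it For every type $\underline d$ and every
$$
N\geqslant 2D-3
$$
there is a non-singular complete intersection $X\subset{\mathbb P}^N$ of type
$\underline d$ which is defined and unirational over ${\mathbb Q}$.}

Let $u(\underline d)$ be the least integer such that the Problem has a positive
answer for all $N\geqslant u(\underline d)$. The theorem gives
$$
D\leqslant u(\underline d)\leqslant 2D-3,
$$
with no restrictions on the codimension or on the individual degrees.
\vspace{0.3cm}

{\bf 0.2. Varieties of small index.} The varieties of Theorem 0.1 have index
$\iota\geqslant D-2$. In our second result the bound for the index does not
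involve the top degree.

{\bf Theorem 0.2.} {\it Let $k\geqslant 2$. The conclusion of Theorem 0.1
holds for every $N\geqslant 2D-d_k+k-1$, that is, for every index}
$$
\iota\geqslant d_1+\dots+d_{k-1}+k.
$$

So if $d_1,\dots,d_{k-1}$ are fixed and $d_k$ grows, then
$u(\underline d)=D+O(1)$.

{\bf Example 0.1.} For every $d\geqslant 2$ there is a non-singular unirational
intersection of a quadric and a hypersurface of degree $d$ in
${\mathbb P}^{d+5}$. It has dimension $d+3$ and index 4. More generally, for the
type $(2,\dots,2,d)$ of length $k$ we get all indices $\iota\geqslant 3k-2$.

We do not solve the Problem in the whole Fano range. In particular, our
constructions give nothing in index 1 and codimension $k\geqslant 2$. They also
produce special members of the families, and we claim nothing about a general
member.
\vspace{0.3cm}

{\bf 0.3. The method.} We look for a rational family of lines which lie on the
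first $k-1$ hypersurfaces and have contact of order $d_k-1$ with the last one.
Such a line meets $X$ in one more point, and these residual points should fill
a dense subset of $X$. The number of conditions on a line is linear in $D$. The
difficulty is to make all these conditions solvable by rational operations
while keeping $X$ non-singular.

One device is used in both theorems. We single out $k-1$ coordinates
$u_1,\dots,u_{k-1}$ and let them enter the $a$-th equation only through
\begin{equation}\label{tri}
u_ah_a(x)+u_{a-1}^{d_a},\qquad\mbox{where } u_0=u_k=0.
\end{equation}
Here $h_a$ is a form of degree $d_a-1$ in another group of coordinates $x$.
Because of the first summand, the first $k-1$ equations can be solved for
$u_1,\dots,u_{k-1}$ in turn. The individual hypersurfaces are then singular,
but the second summand keeps their singularities away from $X$. Thus a single
family of lines serves all $k$ equations, and no induction on the degree or on
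the codimension is needed.
\vspace{0.3cm}

{\bf 0.4. The structure of the paper.} In \S 1 we prove two general position
lemmas. Theorem 0.1 is shown in \S 2; there the conditions on a line are linear
in the coordinates $x$. For Theorem 0.2 we make the conditions imposed by the
last equation linear in a set of monomials, from which the coordinates can be
recovered rationally. The polynomial with this property is studied in \S 3, and
the proof is completed in \S 4.
\vspace{0.3cm}

{\bf 0.5. General remarks.} Morin \cite{Morin} proved that a general
hypersurface of given degree and sufficiently high dimension is unirational.
Predonzan \cite{Pre} extended this to complete intersections; see \cite{PS} for
a modern proof and \cite{Ram} for explicit estimates. Arbitrary non-singular
hypersurfaces were treated by Harris, Mazur and Pandharipande \cite{HMP}, and
by Beheshti and Riedl \cite{BR}, whose bound in degree $d$ is
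$N\geqslant 2^{d!}$. Cheng \cite{Cheng} obtained a smaller, still doubly
exponential, bound for general hypersurfaces by iterating the construction of
highly tangent lines.

Parametrization by the residual points of such lines is a classical idea.
B.~Segre \cite{Segre} used it to find a non-singular unirational quartic
threefold. Special varieties containing a large linear subspace are also a
familiar source of examples. Conte, Marchisio and Murre \cite{CMM} considered
quintics containing a 3-space, starting from ${\mathbb P}^7$; this is the value
$2D-3$ for the type $(5)$. A non-singular intersection of $k$ quadrics
containing a $(k-1)$-space is rational, and such intersections exist for
$N\geqslant 3k-2$. So for quadrics our theorems add nothing. The passage from
coordinates to monomials in \S 3 is the standard way of handling varieties of
Delsarte type, see Shioda \cite{Shioda}.

In the opposite direction, a very general complete intersection with
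$d_k\geqslant 4$ is not stably rational in any positive dimension. This is due
to Hotchkiss \cite{Hot} and to B\"ohning, Graf von Bothmer, Pirutka and Zhang
\cite{BBPZ} for hypersurfaces, and to Liang and Xu \cite{LX} in general. None
of the results quoted in this subsection is used in the proofs.


\section{Families of complete intersections}

This section fixes the notation and reduces unirationality to a statement about
the total space of a family.\vspace{0.3cm}

{\bf 1.1. Notation and non-singularity.} Put $e_a=d_a-1$. Points are complex
points unless stated otherwise. For a non-zero vector $P\in{\mathbb C}^{N+1}$
the corresponding point of ${\mathbb P}^N$ is denoted by $[P]$. The derivative
along a constant vector $\delta$ is denoted by $\partial_\delta$. For a tuple of
forms $f=(f_1,\dots,f_k)$ let $X_f\subset{\mathbb P}^N$ be its zero scheme.

We will use the fact that a non-singular complete intersection of positive
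dimension and of degrees $\geqslant 2$ is irreducible and lies in no
hyperplane. We also need Bertini's theorem in the following form.

{\bf Lemma 1.1.} {\it Let $U\subset{\mathbb P}^N$ be a non-singular locally
closed subset and ${\cal G}$ an affine space of $l$-tuples of forms of fixed
degrees. Assume that for every $[P]\in U$ the evaluation map
${\cal G}\to{\mathbb C}^l$ at $P$ is surjective. Then a general tuple cuts out
on $U$ a non-singular subscheme of codimension $l$, possibly empty.}

{\bf Proof.} The incidence scheme in ${\cal G}\times U$ is an affine bundle
over $U$. So it is non-singular and has codimension $l$. Apply generic
smoothness to its projection to ${\cal G}$. Q.E.D.\vspace{0.3cm}

{\bf 1.2. A criterion of unirationality.} Let $x$ be a non-empty group of the
coordinates on ${\mathbb C}^{N+1}$. Let ${\cal F}$ be an affine space of tuples
of type $\underline d$, defined over ${\mathbb Q}$, which is stable under
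adding to each $f_a$ an arbitrary form of degree $d_a$ in $x$. Put
$$
{\cal X}=\{(f,P)\in{\cal F}\times{\mathbb C}^{N+1}\mid x(P)\neq 0,\ f(P)=0\}.
$$
This is an affine bundle over $\{x\neq 0\}$, hence an irreducible variety. For
a subset ${\cal Y}\subset{\cal X}$ we write ${\cal Y}_f$ for its fibre over
$f$.

{\bf Lemma 1.2.} {\it Assume that for a general $f\in{\cal F}$ the scheme $X_f$
is a non-singular complete intersection of positive dimension. Let
${\cal Y}\subset{\cal X}$ be a dense constructible subset with the following
property. For every $f\in{\cal F}({\mathbb Q})$ with
${\cal Y}_f\neq\emptyset$ there are a ${\mathbb Q}$-rational variety $Z_f$ and
a morphism $\psi_f\colon Z_f\to X_f$ over ${\mathbb Q}$, whose image contains
$[P]$ for all $P\in{\cal Y}_f$.

Then $X_f$ is non-singular and unirational over ${\mathbb Q}$ for all rational
points $f$ of a non-empty open subset of ${\cal F}$.}

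{\bf Proof.} The set ${\cal Y}$ contains a non-empty open subset
${\cal Y}^\circ$ of ${\cal X}$. A general $X_f$ is not contained in $\{x=0\}$,
so ${\cal X}$ dominates ${\cal F}$, and therefore so does ${\cal Y}^\circ$. For
a general $f$ the fibre ${\cal Y}^\circ_f$ is thus a non-empty open subset of
the irreducible cone over $X_f$. If in addition $f$ is a rational point, then
$\psi_f$ is dominant. Q.E.D.

Rational points are dense in ${\cal F}$, so the lemma does produce varieties.


\section{Lines meeting a linear subspace}

Here we prove Theorem 0.1. We write down the equations in Subsection 2.1,
construct the parametrization in Subsection 2.2 and check that it is dominant
in Subsection 2.3.\vspace{0.3cm}

{\bf 2.1. The equations.} Let $N\geqslant 2D-3$. Then $N>k$. Put
$$
m=e_1+\dots+e_k=D-k,\qquad p=N+2-D,
$$
so that $m\geqslant 2$ and $p\geqslant m+k-1$. Split the $N+1$ coordinates into
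three groups:
$$
x=(x_1,\dots,x_p),\qquad y=(y_1,\dots,y_m),\qquad u=(u_1,\dots,u_{k-1}).
$$
As in (\ref{tri}), we set $u_0=u_k=0$. Let ${\cal F}$ be the affine space of
all tuples
\begin{equation}\label{eq1}
f_a=\Phi_a(x,y)+g_a(x)+u_ah_a(x)+u_{a-1}^{d_a},\qquad a=1,\dots,k.
\end{equation}
Here $\Phi_a$ is bihomogeneous of bidegree $(1,e_a)$, the form $g_a$ has degree
$d_a$, and the form $h_a$, present for $a<k$ only, has degree $e_a$.

{\bf Proposition 2.1.} {\it For a general $f\in{\cal F}$ the scheme $X_f$ is a
non-singular complete intersection of codimension $k$.}

{\bf Proof.} On the open set $\{x\neq 0\}$ this follows from Lemma 1.1, because
the forms $g_a$ are arbitrary. At a point of $X_f$ with $x=0$ the equation
$f_{a+1}=0$ reads $u_a^{d_{a+1}}=0$. So the remaining points of $X_f$ are those
of the subspace
$$
\Lambda=\{x=u=0\}\cong{\mathbb P}^{m-1}.
$$
At a point $[y]\in\Lambda$ the differential of $f_a$ is the linear form
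$\Phi_a(\cdot,y)$ in $x$. For a fixed $y$ these are $k$ arbitrary linear forms
in $p$ variables. They are linearly dependent on a subset of ${\cal F}$ of
codimension
$$
p-k+1\geqslant m>\dim\Lambda.
$$
Hence for a general $f$ they are independent at every point of $\Lambda$.
Q.E.D.\vspace{0.3cm}

{\bf 2.2. The parametrization.} For $y,v\in{\mathbb C}^m$ expand
$$
\Phi_a(x,y+tv)=\sum_{j=0}^{e_a}t^j\,\Phi_{a,j}(x,y,v).
$$
The coefficient $\Phi_{a,j}$ is linear in $x$ and homogeneous of degree $j$ in
$v$. Consider the set of indices
$$
J=\{(a,j)\mid 1\leqslant a\leqslant k,\ 1\leqslant j\leqslant e_a\}
\setminus\{(k,1)\},
$$
which has $m-1$ elements, and the system
\begin{equation}\label{sys1}
\Phi_{a,j}(x,y,v)=0,\qquad (a,j)\in J.
\end{equation}
Let $Z_f$ be the set of solutions $(x,y,v)$ of (\ref{sys1}) that satisfy two
open conditions:

(A1) the $m-1$ linear forms $\Phi_{a,j}(\cdot,y,v)$, $(a,j)\in J$, are linearly
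independent;

(A2) $\Phi_{k,1}(x,y,v)\neq 0$, and $h_a(x)\neq 0$ for all $a<k$.

By (A1), the set $Z_f$ is open in a vector bundle over an open subset of the
space of pairs $(y,v)$. So if $f\in{\cal F}({\mathbb Q})$ and
$Z_f\neq\emptyset$, then $Z_f$ is a ${\mathbb Q}$-rational variety.

Define regular functions $u_1,\dots,u_{k-1},t$ on $Z_f$, in this order, by
$$
u_a=-\frac{\Phi_a(x,y)+g_a(x)+u_{a-1}^{d_a}}{h_a(x)},\qquad
t=-\frac{\Phi_k(x,y)+g_k(x)+u_{k-1}^{d_k}}{\Phi_{k,1}(x,y,v)}.
$$
By (\ref{sys1}) we have $\Phi_a(x,y+tv)=\Phi_a(x,y)$ for $a<k$, and
$$
\Phi_k(x,y+tv)=\Phi_k(x,y)+t\,\Phi_{k,1}(x,y,v).
$$
So all forms (\ref{eq1}) vanish at the vector $(x,y+tv,u)$. Moreover,
$x\neq 0$ by (A2). We obtain a morphism
$$
\psi_f\colon Z_f\to X_f,\qquad (x,y,v)\mapsto[(x,y+tv,u)].
$$

Let ${\cal Y}\subset{\cal X}$ be the constructible set of pairs $(f,P)$, where
$P=(x,y,u)$, such that $(x,y,v)\in Z_f$ for some $v$. For such a pair the
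equations $f(P)=0$ show that the formulas above return the given coordinates
$u_a$ and the value $t=0$. Therefore $\psi_f(x,y,v)=[P]$.\vspace{0.3cm}

{\bf 2.3. Dominance.} By Lemma 1.2, it remains to prove the following fact.

{\bf Proposition 2.2.} {\it The set ${\cal Y}$ is dense in ${\cal X}$.}

{\bf Proof.} Let ${\cal T}$ be the set of triples $(f,P,v)$ such that
$(f,P)\in{\cal X}$, the vectors $y=y(P)$ and $v$ are linearly independent, and
(\ref{sys1}) holds.

Fix $P$ with $x\neq 0$, and $v$ such that $y,v$ are independent. As $f$ varies,
the $\Phi_{a,j}(\cdot,y,v)$ are arbitrary linear forms, and the $g_a(x)$ and
$h_a(x)$ are arbitrary numbers, all independently of each other. This has two
consequences.

First, ${\cal T}$ is an affine bundle over an open subset of the space of pairs
$(P,v)$, so it is irreducible. Second, the open subset
${\cal T}^\circ\subset{\cal T}$ where (A1) and (A2) hold is non-empty. Indeed,
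since $p-1\geqslant m-1$, we can take for the $\Phi_{a,j}(\cdot,y,v)$ with
$(a,j)\in J$ independent forms vanishing at $x$. We then satisfy (A2), and
finally choose the numbers $g_a(x)$ so that $f(P)=0$.

The image of ${\cal T}^\circ$ in ${\cal X}$ lies in ${\cal Y}$. So it suffices
to show that ${\cal T}$ dominates ${\cal X}$. Take $(f,P)$ in the non-empty
open subset of ${\cal X}$ where $\Phi_1(x,y)\neq 0$. The system (\ref{sys1})
consists of $m-1$ homogeneous equations of positive degrees in
$v\in{\mathbb C}^m$, so it has a solution $v\neq 0$. Since $D\geqslant 3$, the
index $(1,e_1)$ belongs to $J$, and the corresponding equation is
$\Phi_1(x,v)=0$. Hence $v$ is not proportional to $y$, and
$(f,P,v)\in{\cal T}$. Q.E.D.

This completes the proof of Theorem 0.1.


\section{A chain polynomial}

This section deals with the last equation of the varieties of Theorem 0.2. In
Subsection 3.1 we describe the lines having high contact with it, and in
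Subsection 3.2 their infinitesimal deformations.

From now on $k\geqslant 2$, $d=d_k$ and $e=d-1$. If $d\leqslant k+2$, then
$2D-d+k-1\geqslant 2D-3$ and Theorem 0.2 follows from Theorem 0.1. So we assume
that
\begin{equation}\label{large}
e\geqslant k+2.
\end{equation}
The letter $m$ now stands for $D-k+1$. Since $D\geqslant d+2(k-1)$, we have
\begin{equation}\label{mlarge}
m\geqslant e+2.
\end{equation}

{\bf 3.1. Contact conditions.} Consider the form of degree $d$
$$
K=\sum_{i=1}^{m-1}y_i^ey_{i+1}+y_m^ex_k+\sum_{a=1}^{k-1}w_a^ex_a
$$
in the variables $y=(y_1,\dots,y_m)$, $w=(w_1,\dots,w_{k-1})$ and
$x_1,\dots,x_k$. Let $L\cong{\mathbb C}^D$ be the coordinate subspace of the
variables $y,w$.

Take a vector $C=(c,b)\in L$, all of whose coordinates $c_i,b_a$ are non-zero,
and an arbitrary vector $P=(y,w,x)$. Put
\begin{equation}\label{mon}
\begin{array}{c}
\theta_i=y_i/c_i,\qquad \eta_a=w_a/b_a,\\[4pt]
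\zeta_i=c_i^ec_{i+1}\ \ (i<m),\qquad \zeta_m=c_m^ex_k,\qquad \xi_a=b_a^ex_a.
\end{array}
\end{equation}
With the notation $\ell_i=1+\theta_is$ we have
\begin{equation}\label{restr}
K(C+sP)=\sum_{i=1}^{m-1}\zeta_i\,\ell_i^e\ell_{i+1}+\zeta_m\,s\,\ell_m^e+
\sum_{a=1}^{k-1}\xi_a\,s(1+\eta_as)^e.
\end{equation}
Let $R={\mathbb C}[s]/(s^e)$. The vanishing of the right hand side of
(\ref{restr}) in $R$ is a system of $e$ linear equations for $(\zeta,\xi)$,
with coefficients depending on $(\theta,\eta)$.

Let ${\cal K}$ be the set of all solutions $(\theta,\eta,\zeta,\xi)$ for which
this system has rank $e$. It is a vector bundle over an open subset of the space
of pairs $(\theta,\eta)$. The next lemma shows that it is non-empty, so that
${\cal K}$ is an irreducible ${\mathbb Q}$-rational variety.

For $i=1,\dots,e$ put
$$
G_i=\zeta_{i-1}\ell_{i-1}^e+e\,\zeta_i\,\ell_i^{e-1}\ell_{i+1},
$$
where the first summand is absent for $i=1$. In terms of the pair $(C,P)$,
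\begin{equation}\label{partial}
G_i=c_i\,\frac{\partial K}{\partial y_i}(C+sP).
\end{equation}

{\bf Lemma 3.1.} {\it The variety ${\cal K}$ is non-empty, and its general point
has the following properties:

{\rm (i)} $G_1,\dots,G_e$ form a basis of $R$;

{\rm (ii)} all $\zeta_i$, all $\xi_a$ and the sum $\zeta_m+\sum_a\xi_a$ are
non-zero;

{\rm (iii)} $\theta_1\neq\theta_2$, and the $\eta_a$ are pairwise distinct.}

{\bf Proof.} Each condition is open, so it is enough to satisfy each of them at
some point. Put $\theta_i=\tau^i$ for a small $\tau\neq 0$, and take any
$\eta$. We look for a solution with $\xi=0$, with $\zeta_i=0$ for $i>e+1$, and
with
$$
\zeta_i=\tau^{n_i}z_i\quad(1\leqslant i\leqslant e+1),\qquad n_1=0,\quad
n_{i+1}=n_i-(e-i).
$$
By (\ref{mlarge}), all the terms involved belong to the first sum in
(\ref{restr}).

Fix $j\in\{0,\dots,e-1\}$ and put $\rho=e-j\in\{1,\dots,e\}$. The coefficients
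of $s^j$ in $\ell_i^e\ell_{i+1}$ and in $\ell_i^{e-1}\ell_{i+1}$ are,
respectively,
$$
\tau^{ij}\left(\binom{e}{j}+O(\tau)\right)\quad\mbox{and}\quad
\tau^{ij}\left(\binom{e-1}{j}+O(\tau)\right).
$$
The exponents $\nu_i=n_i+ij$ satisfy $\nu_{i+1}-\nu_i=i-\rho$. So their minimum
is attained exactly at $i=\rho$ and $i=\rho+1$. After division by
$\binom{e}{j}\tau^{\nu_\rho}$ the equation given by the coefficient of $s^j$
has coefficients polynomial in $\tau$, and at $\tau=0$ it becomes
$$
z_\rho+z_{\rho+1}=0.
$$
These $e$ limit equations are independent. Hence for small $\tau\neq 0$ the
columns of the unknowns $\zeta_1,\dots,\zeta_{e+1}$ already have rank $e$, and
there is a solution with $z_i=(-1)^i+O(\tau)$. It is a point of ${\cal K}$.

At this point divide the coefficient of $s^j$ in $G_i$ by $\tau^{\nu_\rho}$. The
two summands of $G_i$ contribute terms of order $\tau^{\nu_{i-1}-\nu_\rho}$ and
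$\tau^{\nu_i-\nu_\rho}$, so the quotient has a finite limit as $\tau\to 0$. The
limit is zero for $i<\rho$, and for $i=\rho$ it equals
$(-1)^\rho e\binom{e-1}{j}\neq 0$. Thus the limit matrix, indexed by
$(\rho,i)$, is triangular and invertible. This proves (i).

At the same point $\zeta_1,\dots,\zeta_{e+1}$ are non-zero. Since their columns
have rank $e$, the other unknowns take arbitrary values on the same fibre of
${\cal K}$. By (\ref{mlarge}) these include $\zeta_m$ and all $\xi_a$. This
proves (ii). Property (iii) is clear. Q.E.D.\vspace{0.3cm}

{\bf 3.2. Moving the point of contact.} Take a general point of ${\cal K}$ and
put $c_1=b_1=\dots=b_{k-1}=1$. By Lemma 3.1 (ii), the formulas (\ref{mon})
determine first $c_2,\dots,c_m$ and then $P=(y,w,x)$, where
$x_1,\dots,x_k\neq 0$. By (iii), the vectors $c,y\in{\mathbb C}^m$ are linearly
independent. For this pair $(C,P)$ define two linear maps:
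$$
\Delta_k\colon L\to R,\quad \delta\mapsto(\partial_\delta K)(C+sP),
\qquad\qquad \pi\colon L\to{\mathbb C}^m/\langle c,y\rangle,
$$
where $\pi$ is induced by the projection onto the coordinates $y_1,\dots,y_m$.

{\bf Lemma 3.2.} {\it The map $\Delta_k$ is surjective. Its kernel contains a
subspace $T$ of dimension $D-d$ on which $\pi$ is injective.}

{\bf Proof.} Surjectivity follows from (\ref{partial}) and Lemma 3.1 (i). So
$\dim\ker\Delta_k=D-d+1$, and we have to show that
$\ker\Delta_k\cap\ker\pi$ has dimension at most 1.

The space $\ker\pi$ is spanned by $C$, the vector $P'=(y,w)\in L$ and the basis
vectors $\delta_1,\dots,\delta_{k-1}$ of the variables $w_a$. It suffices to
check that $\Delta_k(P')$ and the $\Delta_k(\delta_a)$ are linearly
independent. We have
$$
\Delta_k(\delta_a)=e\,b_a^{e-1}x_a\,s(1+\eta_as)^{e-1}.
$$
These $k-1$ elements of $R$ have no constant term. They are independent by the
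Vandermonde determinant, because the $\eta_a$ are distinct and
$k-1\leqslant e-1$ by (\ref{large}).

The coefficient of $s$ in $K(C+sP)$ is zero, that is,
$$
0=(\partial_PK)(C)=(\partial_{P'}K)(C)+\zeta_m+\sum_a\xi_a.
$$
So the constant term of $\Delta_k(P')$ is $-\zeta_m-\sum_a\xi_a$, which is
non-zero by Lemma 3.1 (ii). Q.E.D.


\section{Complete intersections of small index}

We now prove Theorem 0.2, keeping the notation and the assumption (\ref{large})
of \S 3. The three steps are the same as in \S 2.\vspace{0.3cm}

{\bf 4.1. The equations.} Let $N\geqslant 2D-d+k-1$ and put $q=N+2-D-k$. Then
\begin{equation}\label{q}
q-k\geqslant e_1+\dots+e_{k-1}\geqslant k-1.
\end{equation}
Split the $N+1$ coordinates into four groups:
$$
y=(y_1,\dots,y_m),\quad w=(w_1,\dots,w_{k-1}),\quad x=(x_1,\dots,x_q),\quad
u=(u_1,\dots,u_{k-1}).
$$
Write $x''=(x_{k+1},\dots,x_q)$, and identify $L$ with the subspace
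$\{x=u=0\}$. Let ${\cal F}$ be the affine space of all tuples
$$
\begin{array}{l}
f_a=A_a(y)+w_aB_a(y)+\Phi_a(x;y,w)+g_a(x)+u_ah_a(x)+u_{a-1}^{d_a},\qquad a<k,
\\[4pt]
f_k=K+g_k(x)+y_1h_k(x)+u_{k-1}^d.
\end{array}
$$
Here $u_0=0$, the forms $A_a,g_a$ have degree $d_a$, and the forms $B_a,h_a$
have degree $e_a$. The form $\Phi_a$ is linear in $x$ and has degree $e_a$ in
$(y,w)$.

{\bf Proposition 4.1.} {\it For a general $f\in{\cal F}$ the scheme $X_f$ is a
non-singular complete intersection of codimension $k$.}

{\bf Proof.} We consider three kinds of points.

(1) On $\{x\neq 0\}$ apply Lemma 1.1, using the forms $g_a$.

(2) Let $x=0$ and $y\neq 0$. The differential of $g_k+y_1h_k$ vanishes at such
a point, since $e\geqslant 2$. Let $i$ be the largest index with $y_i\neq 0$.
Differentiate $f_k$ with respect to $y_{i+1}$ if $i<m$, and with respect to
$x_k$ if $i=m$. The result is $y_i^e\neq 0$. So for every $f_k$ the points of
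$X_f$ of this kind lie in the open subset $U$ of the hypersurface $\{f_k=0\}$
where $y\neq 0$ and $df_k\neq 0$. Fix $f_k$ and apply Lemma 1.1 to $U$ and the
tuples $(f_1,\dots,f_{k-1})$, using the forms $A_a$.

(3) Let $x=y=0$. At such a point of $X_f$ the equation $f_{a+1}=0$ gives
$u_a=0$. So the point lies in the space ${\mathbb P}^{k-2}$ with the
coordinates $w$. Consider the $k\times q$ matrix of the derivatives of
$f_1,\dots,f_k$ with respect to $x$ at a fixed point of that space. Its last
row $(w_1^e,\dots,w_{k-1}^e,0,\dots,0)$ is non-zero. The other rows are the
forms $\Phi_a(\cdot\,;0,w)$, and they are arbitrary. So the rank is less than
$k$ on a subset of ${\cal F}$ of codimension $q-k+1$. By (\ref{q}) this number
exceeds $k-2$. Hence for a general $f$ the rank is $k$ at all these points.
Q.E.D.\vspace{0.3cm}

{\bf 4.2. A rational family of lines.} Consider pairs of vectors $C=(c,b)\in L$
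and $P=(y,w,x,u)$ satisfying the identities in $s$
\begin{equation}\label{sys2}
f_a(C+sP)=0\quad(a<k),\qquad f_k(C+sP)\equiv 0\pmod{s^e}.
\end{equation}
For such a pair write $f_k(C+sP)=s^e(\alpha+\beta s)$. Expand
$$
\Phi_a(\,\cdot\,;c+sy,b+sw)=\sum_{j=0}^{e_a}s^j\varphi_{a,j},
$$
where the $\varphi_{a,j}$ are linear forms in $x$ depending on $(c,b,y,w)$. Let
$Z_f$ be the set of solutions $(C,P)$ of (\ref{sys2}) that satisfy the following
open conditions:

(B1) all $c_i$ and $b_a$ are non-zero, and the linear system of Subsection 3.1
has rank $e$ at the point $(\theta,\eta)$ given by (\ref{mon});

(B2) $B_a(c)\neq 0$ and $h_a(x)\neq 0$ for all $a<k$;

(B3) the forms $\varphi_{a,j}$ with $a<k$ and $0\leqslant j<e_a$, restricted to
the subspace of the variables $x''$, are linearly independent;

(B4) $\alpha\neq 0$.

{\bf Proposition 4.2.} {\it If $f\in{\cal F}({\mathbb Q})$ and
$Z_f\neq\emptyset$, then $Z_f$ is a ${\mathbb Q}$-rational variety.}

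{\bf Proof.} We solve (\ref{sys2}) in four steps, keeping the open conditions
throughout.

{\it Step 1.} Since $f_k(C+sP)\equiv K(C+sP)\pmod{s^e}$, the last condition in
(\ref{sys2}) means that $(\theta,\eta,\zeta,\xi)\in{\cal K}$. This point and
the number $c_1$ determine
$$
c_{i+1}=\zeta_i/c_i^e,\qquad y_i=c_i\theta_i,\qquad x_k=\zeta_m/c_m^e.
$$

{\it Step 2.} For $a<k$ the constant term of $f_a(C+sP)$ is
$A_a(c)+b_aB_a(c)$. Its vanishing determines $b_a$, by (B2). This in turn
determines $w_a=b_a\eta_a$ and $x_a=\xi_a/b_a^e$.

{\it Step 3.} For $a<k$ and $1\leqslant j\leqslant e_a$ the coefficient of
$s^j$ in $f_a(C+sP)$ is the sum of $\varphi_{a,j-1}(x)$ and a polynomial in
$(c,b,y,w)$. The vanishing of these coefficients is a system of inhomogeneous
linear equations for $x''$. By (B3), its rank equals the number of equations.

{\it Step 4.} For $a<k$ the coefficient of $s^{d_a}$ is $f_a(P)$. By (B2), the
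equations $f_a(P)=0$ determine $u_1,\dots,u_{k-1}$ in turn.

No equation used in one step involves a coordinate that is found in a later
step, except through the already chosen $\eta$ and $\xi$. So the four steps
identify $Z_f$, over ${\mathbb Q}$, with an open subset of an affine bundle
over an open subset of ${\cal K}\times{\mathbb A}^1$. Here $c_1$ is the
coordinate on ${\mathbb A}^1$, and the fibres are the solution spaces of
Step 3. Q.E.D.

Let $(C,P)\in Z_f$. The forms $f_1,\dots,f_{k-1}$ vanish on the span of $C$ and
$P$, and
$$
f_k(\lambda C+\mu P)=\mu^e(\alpha\lambda+\beta\mu).
$$
The vector $\alpha P-\beta C$ is non-zero, since its $x$-component is
$\alpha x$, and $x\neq 0$ by (B2). So we get a morphism
$$
\psi_f\colon Z_f\to X_f,\qquad (C,P)\mapsto[\alpha P-\beta C].
$$
Let ${\cal Y}\subset{\cal X}$ be the constructible set of pairs $(f,P)$ such
that $(C,P)\in Z_f$ for some $C$. For such a pair $\beta=f_k(P)=0$, so that
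$\psi_f(C,P)=[P]$.\vspace{0.3cm}

{\bf 4.3. Dominance.} By Lemma 1.2, Theorem 0.2 follows from the next claim.

{\bf Proposition 4.3.} {\it The set ${\cal Y}$ is dense in ${\cal X}$.}

{\bf Proof.} Let ${\cal T}\subset{\cal X}\times L$ be the subscheme of triples
$(f,P,C)$ given by (\ref{sys2}). On ${\cal X}$ the leading coefficients $f_a(P)$
vanish, so ${\cal T}$ is defined by
$$
d_1+\dots+d_{k-1}+e=D-1
$$
equations. Let $R_a$ be the space of polynomials in $s$ of degree at most
$e_a$. The differential of these equations with respect to $C$ is the map
$$
\Delta=(\Delta_1,\dots,\Delta_k)\colon L\to R_1\oplus\dots\oplus R_{k-1}\oplus
R,\qquad \Delta_a(\delta)=(\partial_\delta f_a)(C+sP).
$$
For $\delta\in L$ we have
$(\partial_\delta f_k)(C+sP)\equiv(\partial_\delta K)(C+sP)\pmod{s^e}$, so the
notation $\Delta_k$ agrees with that of Subsection 3.2.

It suffices to find one triple in ${\cal T}$ at which (B1)--(B4) hold and
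$\Delta$ is surjective. Indeed, the projection ${\cal T}\to{\cal X}$ is then
smooth at this triple, hence open near it. So ${\cal Y}$ contains a non-empty
open subset of the irreducible variety ${\cal X}$. For this argument the scheme
$X_f$ of the chosen triple need not be non-singular.

Take $C$ and the coordinates $y,w,x_1,\dots,x_k$ of $P$ as in Subsection 3.2,
and put $x''=0$, $u=0$. Then (B1) holds, $x\neq 0$, and the vectors $c,y$ are
linearly independent. By the last fact, every polynomial in $s$ of degree at
most $n$ can be written as $Q(c+sy)$ for a form $Q$ of degree $n$.

For $a<k$ choose $B_a$ and $h_a$ satisfying (B2), put $g_a=0$, and choose $A_a$
so that
$$
A_a(c+sy)=-(b_a+sw_a)B_a(c+sy).
$$
Let the forms $\Phi_a$ involve only the part $x''$ of $x$, and choose them so
that (B3) holds. This is possible by (\ref{q}). Since $x''=0$ and $u=0$ at $P$,
we get $f_a(C+sP)=0$. Finally, choose $h_k$ so that $\alpha\neq 0$, and then
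$g_k$ so that $\beta=0$. We have obtained a triple in ${\cal T}$ satisfying
(B1)--(B4).

It remains to make $\Delta$ surjective. Let $\lambda_1,\dots,\lambda_{m-2}$ be a
basis of the linear forms on ${\mathbb C}^m$ vanishing at $c$ and $y$. Replace
$A_a$ by
$$
A_a+\sum_{i=1}^{m-2}\lambda_iQ_{a,i},
$$
where the $Q_{a,i}$ are forms of degree $e_a$ on ${\mathbb C}^m$. The triple
stays in ${\cal T}$, and neither (B1)--(B4) nor $\Delta_k$ is affected. To the
map $\Delta_a$ we have added the map
$$
\delta\mapsto\sum_{i=1}^{m-2}\lambda_i(\pi(\delta))\,Q_{a,i}(c+sy),
$$
which is an arbitrary linear map $L\to R_a$ factoring through $\pi$.

By Lemma 3.2, the map $\pi$ is injective on a subspace $T\subset\ker\Delta_k$ of
dimension
$$
D-d=\dim(R_1\oplus\dots\oplus R_{k-1}).
$$
So we can choose the $Q_{a,i}$ in such a way that
$(\Delta_1,\dots,\Delta_{k-1})$ maps $T$ isomorphically onto
$R_1\oplus\dots\oplus R_{k-1}$. By the same lemma $\Delta_k$ is surjective, and
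therefore so is $\Delta$. Q.E.D.

The proof of Theorem 0.2 is complete.

\end{document}
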